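\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OK}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\bXi}{\boldsymbol\Xi}
\newcommand{\bOm}{\boldsymbol\Omega}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
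\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[$p$-adic logarithms on degenerating families]{$p$-adic logarithms and linearly dependent points on degenerating families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $s$-dimensional family of curves of genus $g$ over a $p$-adic field, with no hypothesis on its reduction. For $r<g$, we prove that the points of rank at most $r$ on its $n$th fibre power are not Zariski dense once $(n-r)(g-r)>2(n+s)$. This divides Dogra's bound for stable families by at least $3g/2$, and gives the optimal value $n=r+1$ when $g\geq 3r+2s+3$. For fibres whose Jacobians have enough unrelated Galois conjugates, we reach the bound predicted by the Zilber--Pink conjecture in every rank. As an application, the curves over a number field with Mordell--Weil rank $r\leq g/9-1$ and more than $r+6$ rational points are not Zariski dense in moduli. The proof combines uniformisation near the boundary, resolution of $p$-adic analytic sets and an Ax--Schanuel theorem.
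\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\pi:X\to S$ be a family of curves over a field $K$ of characteristic zero. By this we mean a proper morphism of geometrically irreducible varieties whose generic fibre is a smooth geometrically connected curve of genus $g\geq2$. Put $s=\dim S$, and let $X^n_S$ be the $n$th fibre power. Caporaso, Harris and Mazur \cite{CHM} showed that uniform bounds for rational points on curves follow once rational points are known not to be Zariski dense in high fibre powers. They deduced this non-density from Lang's conjecture.

The question becomes accessible for tuples which span a small group in the Jacobian. For a point $x$ of a smooth fibre $X_b$, put
\[
\Alb(x)=(2g-2)x-K_{X_b}\in J_b:=\Jac(X_b).
\]
The \emph{rank} of $(x_1,\ldots,x_n)$ is the rank of the group generated by the $\Alb(x_i)$. Let $X^n_S(K)_{\rk\leq r}$ be the set of $K$-points of rank at most $r$. By the uniform Mordell--Lang theorem \cite{DGH,Kuhne}, this set is not dense when $n$ is exponentially large in $r$. Stoll \cite[\S2]{Stoll} found that the Zilber--Pink conjecture gives much more. In the present normalisation, it predicts non-density as soon as
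\beg{equation}\label{eqn:stoll}
n>\frac{gr+s}{g-1}.
\end{equation}

Dogra \cite[Theorem 1]{Dogra} proved two unconditional bounds when $K$ is a $p$-adic field. The first is for smooth families over the ring of integers of $K$. Its proof \cite[\S4]{Dogra} treats the integral points, whose fibres have good reduction. It gives non-density for $r\leq g-2$ and
\begin{equation}\label{eqn:good}
n>\frac{s+r(g-r)}{g-r-1}.
\end{equation}
The second is for stable families and allows bad reduction, so it is the one which applies over number fields. It requires $r\leq g-3$ and
\begin{equation}\label{eqn:bad}
n>3g\cdot\frac{(r+1)(g-1-r)+s}{g-r-2}+2g\cdot\frac{(r+1)(g-r)+s}{g-r-1}.
\end{equation}
This exceeds \eqref{eqn:stoll} by a factor of order at least $g$. We remove that factor, bound the dimension of the exceptional set for the universal family, and prove \eqref{eqn:stoll} itself for fibres with many conjugates.

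\subsection{Low rank results for arbitrary reduction}
As in \cite{Dogra}, we allow a finitely generated subgroup $\Gamma\subset J(K(S))$, of rank $d$. Shrink $S$ so that $\pi$ is smooth and the elements of $\Gamma$ are sections. For $r\geq d$, let $X^n_S(K)_{\Gamma\text{-}\rk\leq r}$ be the set of $K$-points $(x_1,\ldots,x_n;b)$ for which the $\Alb(x_i)$ generate a subgroup of rank at most $r-d$ in $J_b(K)/\Gamma_b$. This is Dogra's condition whenever $\Gamma_b$ has rank $d$ (see Remark \ref{rem:gamma} for the other points). The \emph{toric rank} of an abelian variety over a $p$-adic field is the dimension of the torus in its semistable reduction over a finite extension.

\begin{theorem}\label{thm:low}
Let $\pi:X\to S$ be any family of curves over a $p$-adic field $K$. Let $\Gamma$ have rank $d$, and let $r\geq d$.
\begin{enumerate}
\item If $r\leq g-3$, then $X^n_S(K)_{\Gamma\text{-}\rk\leq r}$ is not Zariski dense in $X^n_S$ for
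\[
n>\frac{2s+(r-d)(g-r)}{g-r-2}.
\]
\item If $\tau\geq0$ and $r+\tau\leq g-2$, then the points of $X^n_S(K)_{\Gamma\text{-}\rk\leq r}$ at which $J_b$ has toric rank at most $\tau$ are not Zariski dense for
\[
n>\frac{s+(r-d)(g-r-\tau)}{g-r-\tau-1}.
\]
\end{enumerate}
\end{theorem}

Take $\Gamma=0$. The bound in (1) is smaller than \eqref{eqn:bad} by a factor of at least $3g/2$. For $g\geq3r+2s+3$ it allows $n=r+1$, which is optimal because every $r$-tuple has rank at most $r$. The case $\tau=0$ of (2) is \eqref{eqn:good}. All number fields of bounded degree embed in one $p$-adic field, so (1) also holds for points of bounded degree over a number field.

For the moduli stack $\M_{g,n}$ we prove more than non-density.

\begin{corollary}\label{cor:Mg}
Let $K$ be a $p$-adic field, let $0\leq r\leq g-3$, and suppose that
\[
n>r+\frac{6g+2r-6}{g-r-2}.
\]
Then the Zariski closure of the points of rank at most $r$ in $\M_{g,n}(K)$ has codimension at least $g-1$. The same holds for the points of rank at most $r$ and toric rank at most $\tau$, provided that $n>r$ and $(n-r)(g-r-\tau)>n+3g-3$.
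\end{corollary}

For $r=g-3$ the condition is $n>9g-15$, where \cite{Dogra} needs $n>21g^2-30g$. For $n\leq g-2$, a subset of codimension $g-1$ cannot dominate $\M_g$. We then obtain a bound on the number of points of a curve.

\begin{corollary}\label{cor:count}
Let $K$ be a $p$-adic field and let $g\geq9(r+1)$. There is a proper closed subset of $\M_{g,K}$, of dimension at most $2g+r+5$, outside which every curve $C/K$ satisfies
\[
\#\{x\in C(K):\Alb(x)\in\Delta\}\leq r+6
\]
for every subgroup $\Delta\subset\Jac(C)(K)$ of rank at most $r$. In particular, the curves $C$ over number fields $F$ of bounded degree with $\rk\Jac(C)(F)\leq r$ and $\#C(F)>r+6$ are not Zariski dense in $\M_g$.

If instead $r\geq1$ and $g\geq5r+4\tau+2$, the bound $r+3$ holds for curves of toric rank at most $\tau$, outside a proper closed subset of dimension at most $2g+r+2$.
\end{corollary}

Bounds which hold for all curves, such as those of \cite{KRZB} and those surveyed in \cite{Yuan}, grow with $g$. Hyperelliptic curves with rational Weierstrass points show that the exceptional set here must have dimension at least $2g-1$. The number $r+3$ cannot be lowered, so $r+6$ is within three of the truth.

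\begin{proposition}\label{prop:sharp}
Let $g\geq3$ and $r\geq1$. For all but finitely many $p$, there is a finite extension $K$ of $\Q_p$ such that the points of rank at most $r$ in $\M_{g,r+3}(K)$ whose curves have good reduction are Zariski dense.
\end{proposition}

\subsection{Higher rank results via Galois conjugates}
Say that an abelian variety $A$ over a $p$-adic field $K$ \emph{has $e$ disjoint conjugates} if there are $e$ embeddings $\sigma:K\to\overline\Q_p$ over $\Q_p$ such that no two of the ${}^\sigma\!A$ have a common isogeny factor. For $e=1$ this is no condition.

\begin{theorem}\label{thm:high}
Let $\pi:X\to S$ be any family of curves over a $p$-adic field $K$. Let $\Gamma$ have rank $d$, let $r\geq d$ be arbitrary, and suppose that
\[
n>\frac{g(r-d)+s}{g-1},\qquad e>\frac{r(n+d-r)+n+s}{(g-1)n-g(r-d)-s}.
\]
Then the points of $X^n_S(K)_{\Gamma\text{-}\rk\leq r}$ at which $J_b$ has $e$ disjoint conjugates are not Zariski dense in $X^n_S$.
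\end{theorem}

For $\Gamma=0$ the condition on $n$ is exactly \eqref{eqn:stoll}. There is no restriction on the rank or the reduction. For the universal family, the hypothesis on conjugates becomes one on the field of moduli.

\begin{corollary}\label{cor:moduli}
Let $K$ be a $p$-adic field, let $g\geq4$, and let $n>(gr+3g-3)/(g-1)$. Outside a proper closed subset of $\M_{g,n,K}$, the curve underlying a $K$-point of rank at most $r$ has field of moduli of degree at most
\[
\frac{r(n-r)+n+3g-3}{(g-1)n-gr-3g+3}
\]
over $\Q_p$.
\end{corollary}

\subsection{Relation to the Zilber--Pink conjecture}
The bound \eqref{eqn:stoll} is known for $r=0$, by the relative Manin--Mumford theorem of Gao and Habegger \cite{GH}. For isotrivial families it follows from OpenAI's recent preprint on the abelian Zilber--Pink conjecture \cite{OAI}, together with \cite{BD}. For $p$-adic results on a fixed abelian variety, see \cite{Dogra2,DS}. Barroero, Capuano, Ge and Tropeano \cite{BCGT} treat flat subgroup schemes of relative dimension less than $t$, for $t$-nondegenerate subvarieties of abelian schemes. This does not cover $X^n_S$ when $r\geq1$. One needs $t=gr+1$, and the curves obtained by moving a single coordinate make $X^n_S$ degenerate for every $t\geq g$.

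Theorems \ref{thm:low} and \ref{thm:high} are cases of one statement about abelian schemes, which needs no nondegeneracy of this kind.

\begin{definition}\label{defn:indep}
Let $A\to Y$ be an abelian scheme over a geometrically irreducible $K$-variety, with sections $P=(P_1,\ldots,P_n)$ and $Q=(Q_1,\ldots,Q_d)$. Consider homomorphisms $\psi$ from $A^{n+d}$ to simple abelian varieties $B$ over $\overline{K(Y)}$ which are nonzero on $A^n\times0$. We call $P$ \emph{independent modulo $Q$} if there is no such $\psi$ with $\psi(P,Q)=0$, and none for which $B$ and $\psi(P,Q)$ are both defined over $\overline K$.
\end{definition}

This property is preserved by isogenies. It is also preserved by dominant base change, since homomorphisms and quotients of abelian varieties do not change under extension of algebraically closed fields of characteristic zero.

\begin{theorem}\label{thm:main}
Let $K$ be a $p$-adic field, let $\dim Y=m$, and let $A\to Y$ have relative dimension $g$. Suppose that $P$ is independent modulo $Q$. Let $1\leq k\leq n$, $e\geq1$ and $\tau\geq0$, put $r=n+d-k$, and suppose that
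\begin{equation}\label{eqn:main}
k(eg-r)>em+\min\{m,k\tau\}.
\end{equation}
Then the points $y\in Y(K)$ with the following three properties are not Zariski dense.
\begin{enumerate}
\item The $P_i(y)$ generate a group of rank at most $n-k$ modulo the $Q_j(y)$.
\item $A_y$ has toric rank at most $\tau$.
\item $A_y$ has $e$ disjoint conjugates.
\end{enumerate}
\end{theorem}

We do not prove \eqref{eqn:stoll} for all $K$-points. The conjectural condition is $kg>m$, whereas \eqref{eqn:main} asks for $kg-m>(kr+\min\{m,k\tau\})/e$. The loss arises because the proof treats the coefficients of the relations, and the valuations of the coordinates, as free $p$-adic unknowns, although they are integers. Our closed subsets also depend on $K$, so we obtain no statement over $\overline\Q$.

\subsection{Comparison with the work of Dogra, Stoll and Katz--Rabinoff--Zureick-Brown}
From \cite{Dogra} we take the idea of imposing a rank condition on $p$-adic logarithms and then applying the Ax--Schanuel theorem of \cite{BCFN}. Under bad reduction, the abelian logarithm differs from the Berkovich--Coleman integral by a term involving valuations. This is the basis of \cite{Stoll} and \cite{KRZB}. Dogra deals with the difference by moving all $n$ points onto one vertex or edge of the dual graph. That use of the pigeonhole principle causes the factors $3g$ and $2g$ in \eqref{eqn:bad}.

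We keep all the points, and regard the valuations and the logarithms of the boundary coordinates as unknowns. On an analytic set of dimension $w$, resolution of singularities reduces the number of unknown logarithms to $w$. The Ax--Schanuel inequality gains exactly $w$ on such a set, so these unknowns cost nothing. Only the $m$ valuations remain.

The use of conjugates goes back to the restriction of scalars form of Chabauty's method, due to Wetherell and Siksek \cite{Siksek}; compare also \cite{DS}. It works under bad reduction because conjugates over $\Q_p$ share their valuations as well as their relations.

\subsection{Notation}
A $p$-adic field is a finite extension $K$ of $\Q_p$. Its ring of integers is $\OK$, with uniformiser $\varpi$ and residue field $\F$. We normalise $\val(\varpi)=1$ and $\log p=0$. Since $K$ has finitely many extensions of each degree, the $K$-points of a variety lift to any given finite cover over a single finite extension of $K$. We use this without further comment.

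\section{The Ax--Schanuel theorem for logarithms of sections}

\subsection{Logarithms and periods}
Let $A\to Y$ be an abelian scheme over a smooth variety in characteristic zero, and let $E\to A$ be its universal vector extension. The bundle $H=\Lie(E/Y)$ is the first de Rham homology, with its Gauss--Manin connection $\nabla$. The group scheme $E$ has a canonical integrable connection which respects the group law and induces $\nabla$; see \cite{MM} and \cite[Appendix]{BePi}. Its connection form is an algebraic $H$-valued one-form $\theta$ on $E$. For local sections $x,x'$ of $E$ and $\xi$ of $H$, it satisfies
\[
(x+x')^*\theta=x^*\theta+x'^*\theta,\qquad(\exp\xi)^*\theta=\nabla\xi.
\]

Suppose that the base field $K$ is $p$-adic. Each point of $E_y(K)$ has nonzero multiples arbitrarily close to the origin. The logarithm therefore extends uniquely to a homomorphism on $E_y(K)$, and likewise on $A_y(K)$. If $x$ is a germ of an analytic section of $E$, then some nonzero multiple of $x$ is an exponential. Hence $\log x$ is analytic, and
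\begin{equation}\label{eqn:ode}
\nabla\log x=x^*\theta.
\end{equation}
A \emph{period} is a germ of a section of $\Lie A$ which is the image of a horizontal analytic section of $H$.

\subsection{Monodromy}
The next lemma is a form of a theorem of Andr\'e \cite{Andre}. We include the argument because $A$ may have a fixed part.

\begin{lemma}\label{lem:mono}
Let $A\to Z$ be an abelian scheme over a smooth complex variety, and let $P$ be independent modulo $Q$. Let $G$ be the identity component of the Zariski closure of $\pi_1(Z)$, acting by affine transformations on the logarithms of $(P,Q)$. Then the linear part of $G$ is semisimple, and $G$ contains all translations by $H_1(A_z,\Q)^n\times0$.
\end{lemma}

\begin{proof}
The first claim is \cite[4.2.9]{HodgeII}. Let $U\subset H_1(A_z,\Q)^{n+d}$ be the group of translations in $G$. At a very general point, the Mumford--Tate group of the $1$-motive defined by $(P,Q)$ normalises $G$ \cite[Theorem 1]{Andre}. So $U$ is a Hodge substructure stable under monodromy, and is the homology of an abelian subscheme of $A^{n+d}$. Let $B$ be the quotient, and let $x$ be the image of $(P,Q)$ in $B$.

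The group $G$ acts on the rational affine span of the logarithms of $x$ through the semisimple group $G/U$, so it has a fixed point. After a finite cover, the extension of $\Q(0)$ by $H_1(B/Z,\Q)$ defined by $x$ therefore splits as an extension of local systems. By the theorem of the fixed part \cite{SZ}, its invariants form a constant subvariation, which maps onto $\Q(0)$. Thus a nonzero multiple of $x$ is a constant section of the fixed part of $B$.

It follows that $x$ is torsion or constant in each simple quotient of $B$. By independence, $A^n\times0$ maps to zero in all these quotients, and hence in $B$.
\end{proof}

\subsection{Transcendence along analytic germs}
We use the following case of the theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo. We recall their proof, since we need it for formal germs.

\begin{theorem}[\cite{BCFN}]\label{thm:BCFN}
Let $G$ be a connected complex linear algebraic group with $G/[G,G]$ unipotent. Let $\mathcal P\to Z$ be a principal $G$-bundle over a smooth irreducible variety, with a flat algebraic connection whose monodromy is Zariski dense in $G$. Let $\gamma:\Spec\C[[z_1,\ldots,z_w]]\to\mathcal P$ be horizontal and injective on tangent spaces, with Zariski dense image in $Z$. Then the Zariski closure $V$ of $\gamma$ has dimension at least $\dim G+w$.
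\end{theorem}

\begin{proof}
Put $F=\C(V)$, a subfield of the fraction field $M$ of $\C[[z]]$. The connection form gives an $F$-linear map $\omega:\Der(F/\C)\to\mathfrak g\otimes F$. The restrictions of the $\partial/\partial z_j$ are independent elements of $(\ker\omega)\otimes_FM$. So $\omega$ has rank at most $\dim V-w$.

Flatness says that
\[
\partial\omega(\partial')-\partial'\omega(\partial)-\omega([\partial,\partial'])+[\omega(\partial),\omega(\partial')]=0.
\]
Hence the image of $\omega$ is stable under every $\partial\in\ker\omega$. The entries of its reduced echelon basis are then killed by $\ker\omega$, and so by all the $\partial/\partial z_j$. Thus they are constant, and the image is $\mathfrak h\otimes F$ for a subspace $\mathfrak h\subset\mathfrak g$. The same identity shows that $\mathfrak h$ is a subalgebra.

On the smooth locus of $V$ the connection form takes values in $\mathfrak h$. The monodromy there lies in the connected analytic subgroup $G'$ with Lie algebra $\mathfrak h$. Since $V$ dominates $Z$, this monodromy has finite index in that of $Z$. So $G'$ is Zariski dense in $G$, and Chevalley's theorem gives $\mathfrak h\supset[\mathfrak g,\mathfrak g]$. Connected complex analytic subgroups of the vector group $G/[G,G]$ are algebraic. Hence $\mathfrak h=\mathfrak g$.
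\end{proof}

Now let $K$ be a $p$-adic field. Let $A\to Y$ be an abelian scheme of relative dimension $g$ over a smooth $K$-variety, with sections $P$ and $Q$. Consider a germ of an analytic immersion $(K^w,0)\to Y(K)$, with Zariski closure $Z$. The field $M$ of germs of meromorphic functions contains $K(Z)$. As $K$ is algebraically closed in $M$, the variety $Z$ is geometrically irreducible. We take coordinates on $\Lie A$ in a basis over $K(Z)$.

\begin{proposition}\label{prop:AS}
Suppose that $P$ is independent modulo $Q$ over $Z$. Let $M_0\subset M$ be generated over $K(Z)$ by the coordinates of the periods and of the $\log Q_j$. Then
\[
\trdeg_{M_0}M_0(\log P_1,\ldots,\log P_n)\geq gn-\dim Z+w.
\]
\end{proposition}

\begin{proof}
Moving the centre of the germ within a polydisc of convergence does not change algebraic relations. We may therefore replace $Z$ by a smooth affine open subset, and lift $P$ and $Q$ to sections $\widehat P$ and $\widehat Q$ of $E$. Choose an isomorphism $\overline K\simeq\C$, and regard the germ as a formal one.

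Consider the bundle over $Z$ of triples $(\Phi,\xi_P,\xi_Q)$, where $\Phi$ is a basis of $H$ and $(\xi_P,\xi_Q)\in H^{n+d}$. It is principal under $(\C^{2g})^{n+d}\rtimes\GL_{2g}$. The equations
\[
\nabla\Phi=0,\qquad\nabla\xi_P=\widehat P^*\theta,\qquad\nabla\xi_Q=\widehat Q^*\theta
\]
define a flat connection on it. This is the Gauss--Manin connection of a $1$-motive, so it has regular singularities \cite{Del70}. By \eqref{eqn:ode}, a horizontal basis $\Phi$ and the logarithms of $\widehat P$ and $\widehat Q$ give a horizontal lift $\gamma$ of the germ.

Pass to a finite \'etale cover on which the algebraic monodromy group is connected. By regularity, $\gamma$ lies in an algebraic principal subbundle whose group is a conjugate of the group $G$ of Lemma \ref{lem:mono}. The linear part of $G$ is semisimple, so Theorem \ref{thm:BCFN} applies:
\[
\trdeg_\C\C(Z)(\Phi,\xi_P,\xi_Q)\geq\dim G+w.
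\]
As $G$ contains all translations of $\xi_P$, we also have
\[
\trdeg_\C\C(Z)(\Phi,\xi_Q)\leq\dim Z+\dim G-2gn.
\]
The second field contains $M_0$, and $\xi_P$ has transcendence degree at least $2gn-\dim Z+w$ over it. Finally, $\xi_P$ is determined by $\log P$ and $gn$ further coordinates.
\end{proof}

\section{$p$-adic logarithms in degenerating families}\label{sec:log}

In this section $Y$ is a smooth affine geometrically irreducible variety of dimension $m$ over a $p$-adic field $K$. The abelian scheme $A\to Y$ is principally polarised, and has a full symplectic level structure of some level $\nu\geq3$ prime to $p$. Analytic spaces are understood in the sense of Berkovich.

\subsection{Uniformisation near the boundary}\label{subsec:unif}
The moduli scheme of such abelian varieties over $\OK$ has a projective compactification $\overline{\mathcal A}$, over which the universal family extends to a semi-abelian scheme \cite[IV.6.7, V.5.8]{FC}. Choose a smooth projective compactification $\overline Y$ of $Y$, with strict normal crossing boundary, to which the map $Y\to\overline{\mathcal A}_K$ extends.

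Let $y_0\in\overline Y(K)$. Choose algebraic local parameters $t_1,\ldots,t_m$ at $y_0$ whose product vanishes on the boundary. After rescaling, they identify a neighbourhood of $y_0$ with the open unit polydisc $D$, in such a way that
\[
D^*:=\{t\in D:t_1\cdots t_m\neq0\}\subset Y^{\an}.
\]
The image of $y_0$ extends to an $\OK$-point of an affine open subscheme of $\overline{\mathcal A}$. After a further rescaling, the coordinates of this subscheme pull back to elements of $R=\OK[[t_1,\ldots,t_m]]$. We obtain a semi-abelian scheme $\mathcal G$ over $R$ which is abelian over $R[1/\varpi t_1\cdots t_m]$ and gives $A$ on $D^*$. By compactness, finitely many such sets $D(K)$ cover $\overline Y(K)$.

Let $\tau_0$ be the dimension of the torus in the closed fibre of $\mathcal G$. It is the toric rank of $A_t$ for every $t\in D^*(K)$. This torus is split, since Frobenius acts on its cocharacters with finite order, and trivially modulo $\nu$.

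We use the uniformisation theorem of Raynaud, Mumford and Faltings--Chai; see \cite[Chapters II and III]{FC}, and \cite[\S1]{BL} for the analytic form. It provides the following.
\begin{itemize}
\item An extension $0\to T\to\tG\to\mathcal B\to0$ over $R$, where $T=\Gm^{\tau_0}$ and $\mathcal B$ is an abelian scheme.
\item A homomorphism $u:\tG^{\an}\to A^{\an}$ over $D^*$ which is a local isomorphism and a topological covering. Its kernel is a constant group $\Lambda\simeq\Z^{\tau_0}$.
\end{itemize}
For $t\in D^*(K)$ there is a valuation map
\[
\val:\tG_t(K)\to\tG_t(K)/\tG_t(\OK)=T(K)/T(\OK)=\Z^{\tau_0},
\]
and the theorem also says that it is injective on $\Lambda$. We identify $\Lie A$ with $\Lie\tG$ through $u$, and fix a basis of $\Lie\tG$ over $R$.

\begin{lemma}\label{lem:sections}
Every analytic section of $A$ over $D^*$ lifts to $\tG^{\an}$. Every analytic section of $\tG$ over $D^*$ has the form
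\[
x_0\cdot\alpha_0(\varpi)\alpha_1(t_1)\cdots\alpha_m(t_m),
\]
where $x_0\in\tG(R)$ and the $\alpha_j$ are cocharacters of $T$.
\end{lemma}

\begin{proof}
The space $D^*$ is locally path connected, and it deformation retracts onto its skeleton $(0,1)^m$ \cite[Chapter 6]{Berk}. So sections lift through the covering $u$.

Let $x$ be a section of $\tG^{\an}$, with image $\bar x$ in $\mathcal B^{\an}$. We first show that the reduction of $\bar x$ to the closed fibre of $\mathcal B$ is constant. Extend scalars to $\C_p$, and restrict to a punctured disc in $D^*$ parallel to a coordinate axis. At each point of this disc, the residue field of the completed residue field is $\overline\F$ or a rational function field in one variable over $\overline\F$. An abelian variety contains no rational curve, so $\bar x$ reduces to a closed point everywhere on the disc. The fibres of reduction over closed points are open, and the disc is connected. So the reduction is constant on each such disc, and hence on $D^*(\C_p)$. Evaluation at a $K$-point shows that its value is $\F$-rational.

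Dividing $x$ by an element of $\tG(R)$, we may assume that this value is the origin. Then $\bar x$ lies in the formal group, and its coordinates are analytic functions on $D^*$ of absolute value less than one. The Laurent expansion of such a function lies in the maximal ideal $\mathfrak m_R$. Thus $\bar x\in\mathcal B(R)$. The map $\tG(R)\to\mathcal B(R)$ is onto, so we may assume that $x$ is a section of $T$.

A unit on $D^*$ has a strictly dominant Laurent monomial on each closed polyannulus, and this monomial is the same on all of them. The quotient of the unit by this monomial lies in $1+\mathfrak m_R$. This gives the stated form.
\end{proof}

\subsection{Periods coming from the torus}
\begin{lemma}\label{lem:periods}
Let $\alpha$ be a cocharacter of $T$, and let $a\in K^\times$. Near any point of $D^*(K)$, the function $t\mapsto\log u_t(\alpha(a))$ is a period.
\end{lemma}

\begin{proof}
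Work over a small closed polydisc $U\subset D^*$. The space $\Gm^{\an}\times U$ is quasi-Stein, and $E\to A$ is a torsor under a vector group. So $u\circ\alpha$ lifts to an analytic map $\psi:\Gm^{\an}\times U\to E^{\an}$ over $U$.

The function $\kappa(a,a')=\psi(a)+\psi(a')-\psi(aa')$ takes values in the vector group, and satisfies
\[
\kappa(a,a')=\kappa(a',a'')+\kappa(a,a'a'')-\kappa(aa',a'').
\]
Let $\beta(a)$ be the constant term of the Laurent series $\kappa(a,\cdot)$. Taking constant terms in $a''$ gives $\kappa(a,a')=\beta(a)+\beta(a')-\beta(aa')$. After replacing $\psi$ by $\psi-\beta$, we may assume that $\psi$ is a homomorphism.

The coefficient $f(a,t)$ of $dt_j$ in $\psi^*\theta$ then satisfies $f(aa',t)=f(a,t)+f(a',t)$. A Laurent series in $a$ with this property is zero. So for fixed $a$, equation \eqref{eqn:ode} shows that $\log\psi(a,t)$ is horizontal. Its image in $\Lie A$ is $\log u_t(\alpha(a))$.
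\end{proof}

\subsection{A formula for the logarithm}
Let $x_1,\ldots,x_N\in A(Y)$. Write $\log x(t)$ for the $g\times N$ matrix with columns $\log x_i(t)$.

\begin{proposition}\label{prop:formula}
There are matrices
\[
\Xi(t,\ell)=\Xi_0(t)+\sum_{j=1}^m\ell_j\Xi_j(t),\qquad\Omega(t,\ell)=\Omega_0(t)+\sum_{j=1}^m\ell_j\Omega_j(t),
\]
of sizes $g\times N$ and $g\times\tau_0$, with all $\Xi_j$ and $\Omega_j$ analytic on $D$, and a $\tau_0\times N$ matrix $c$ over $\Q(v_1,\ldots,v_m)$, with the following properties.
\begin{enumerate}
\item For $t\in D^*(K)$, the matrix $c$ is regular at $\val t$, and
\[
\log x(t)=\Xi(t,\log t)-\Omega(t,\log t)\,c(\val t).
\]
\item Near any point of $D^*(K)$, the columns of $\Omega(t,\log t)$ and of $\Xi(t,\log t)-\log x(t)$ are periods. So are the columns of $\Xi_j$ and $\Omega_j$ for $j\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Log:\tG_t(K)\to\Lie A_t$ be the homomorphism which is the usual logarithm on the compact group $\tG_t(\OK)$, and which sends $\alpha(a)$ to $(\log a)\,d\alpha$. For $x_0\in\tG(R)$ the function $\Log x_0$ is analytic on $D$, since a nonzero multiple of $x_0$ lies in the formal group. A section as in Lemma \ref{lem:sections} has
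\[
\Log=\Log x_0+(\log\varpi)\,d\alpha_0+\sum_{j\geq1}(\log t_j)\,d\alpha_j,\qquad\val=\alpha_0+\sum_{j\geq1}(\val t_j)\,\alpha_j.
\]
Choose lifts $\tilde x$ of the $x_i$ and a basis $\lambda$ of $\Lambda$. Define $\Xi$ and $\Omega$ by writing $\ell_j$ for $\log t_j$ in $\Log\tilde x$ and $\Log\lambda$. Define $c$ by writing $v_j$ for $\val t_j$ in $(\val\lambda)^{-1}\val\tilde x$. The matrix $\val\lambda$ is invertible at each point of $D^*(K)$.

The homomorphism $\log\circ u_t-\Log$ vanishes on $\tG_t(\OK)$. It therefore equals $\mathcal L_t\circ\val$, where
\[
\mathcal L_t(\alpha)=\log u_t(\alpha(\varpi))-(\log\varpi)\,d\alpha.
\]
Evaluating on $\lambda$ and $\tilde x$ gives
\begin{equation}\label{eqn:L}
0=\Omega(t,\log t)+\mathcal L_t\val\lambda,\qquad\log x(t)=\Xi(t,\log t)+\mathcal L_t\val\tilde x.
\end{equation}
Eliminating $\mathcal L_t$ proves (1).

Apply Lemma \ref{lem:periods} to a unit $a$ with $\log a\neq0$. It shows that each $d\alpha$ is a period, which handles $\Xi_j$ and $\Omega_j$ for $j\geq1$. Applied to $a=\varpi$, it shows that each $\mathcal L_t(\alpha)$ is a period. The valuations in \eqref{eqn:L} are locally constant, so (2) follows.
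\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Cells}
Let $\mathbf D$ be an open unit polydisc over $K$. Let $\B^w$ be the closed unit polydisc with coordinates $z_1,\ldots,z_w$.

\begin{definition}
A \emph{cell} of dimension $w$ is an analytic map $\phi:\B^w\to\mathbf D$ with the following two properties.
\begin{enumerate}
\item Each coordinate of $\phi$ is the product of a nonzero constant, a monomial in the $z_j$, and an element of $1+\varpi\OK\langle z\rangle$.
\item The differential of $\phi$ is injective where $z_1\cdots z_w\neq0$.
\end{enumerate}
We put $|\phi|=\phi((\OK-\{0\})^w)$.
\end{definition}

The $K$-points of $\mathbf D$ with nonzero coordinates form the set $|\phi|$ for $\phi(z)=\varpi z$. On any cell, the logarithm of each coordinate has the form
\begin{equation}\label{eqn:celllog}
f(z)+\sum_{j=1}^wn_j\log z_j,\qquad f\in K\langle z\rangle,\quad n_j\in\Z.
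\end{equation}

\begin{lemma}\label{lem:cells}
Let $\phi$ be a cell of dimension $w$, and let $W\subset\B^w$ be a closed analytic subset. Then $\phi(W(K)\cap(\OK-\{0\})^w)$ is covered by finitely many sets $|\phi'|$, where the $\phi'$ are cells of dimension at most $\dim W$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. We may assume that $W$ is reduced, irreducible, and contained in no coordinate hyperplane. Let $W_1$ be the union of its singular locus and its intersections with these hyperplanes.

Affinoid algebras are excellent. By resolution of singularities \cite{Temkin}, there is a projective morphism $W'\to W$, an isomorphism outside $W_1$, such that $W'$ is smooth and the preimage of $W_1$ is a strict normal crossing divisor. The set $W'(K)$ is compact.

At a point of $W'(K)$, choose parameters $z'$ whose product vanishes on this divisor. Each $z_j$ is a monomial in $z'$ times a unit. On a small enough closed polydisc, rescaled to radius one, each of these units is a constant times an element of $1+\varpi\OK\langle z'\rangle$. The map from this polydisc to $\mathbf D$ is then a cell. Finitely many such polydiscs cover $W'(K)$.

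It remains to cover the points of $W_1$, and the points outside $W_1$ at which some $z'_j$ vanishes. The first are covered by induction. For the second, restrict each polydisc to the intersections of its coordinate hyperplanes which are not contained in the divisor. On these, the $z_j$ keep their monomial form, and the points whose remaining coordinates are nonzero avoid the divisor. So the restrictions are again cells, and they cover the remaining points.
\end{proof}

\subsection{Counting unknowns}
We prove a slightly more precise statement than Theorem \ref{thm:main}.

\begin{proposition}\label{prop:key}
Assume the hypotheses of Theorem \ref{thm:main}. Let $I$ be a set of $e$ embeddings of $K$ in $\overline\Q_p$ over $\Q_p$. Let $\Sigma\subset Y(K)$ be a Zariski dense set of points with properties (1) and (2). Then there is an irreducible closed subvariety $Z\subset\prod_{\sigma\in I}{}^\sigma Y$ such that:
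\begin{itemize}
\item $Z$ dominates each factor, and contains $(\sigma y)_{\sigma\in I}$ for some $y\in\Sigma$;
\item over the geometric generic point of $Z$, two of the ${}^\sigma\!A$ have a common isogeny factor.
\end{itemize}
In particular, if $e=1$ then no such $\Sigma$ exists.
\end{proposition}

This implies Theorem \ref{thm:main}. Indeed, there are finitely many sets $I$. If the theorem failed, one $I$ would witness property (3) on a dense set $\Sigma$. But a nonzero homomorphism at the generic point of $Z$ specialises to a nonzero homomorphism at every point.

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may shrink $Y$, pass to a finite cover, replace $A$ by an isogenous scheme, and enlarge $K$, extending the embeddings in $I$. So we may assume that we are in the setting of Section \ref{sec:log}, that $K$ is Galois over $\Q_p$, and that $I$ consists of automorphisms of $K$.

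Finitely many polydiscs from \S\ref{subsec:unif} cover $\overline Y(K)$, and their coordinate hyperplanes are algebraic. Replacing $\Sigma$ by a dense subset, we may assume that $\Sigma\subset D^*(K)$ for one of them. Then $\tau_0\leq\tau$. Apply Proposition \ref{prop:formula} to the $n+d$ sections $(P,Q)$.

\emph{Step 1: conjugates.} Put $\mathbf Y=\prod_\sigma{}^\sigma Y$ and $\mathbf A=\prod_\sigma{}^\sigma\!A$. The abelian scheme $\mathbf A\to\mathbf Y$ has relative dimension $eg$, and has sections $\mathbf P_i=({}^\sigma\!P_i)_\sigma$ and $\mathbf Q_j=({}^\sigma Q_j)_\sigma$. Let $\mathbf D$ be the product of the conjugates of $D$. Stack the conjugates of $\Xi$ into an $eg\times(n+d)$ matrix $\bXi$, and those of $\Omega$ into an $eg\times\tau_0$ matrix $\bOm$. Part (2) of Proposition \ref{prop:formula} holds for these matrices, block by block.

For $y\in\Sigma$ with coordinates $t$, put $\mathbf t(y)=(\sigma t)_\sigma\in\mathbf D(K)$. All the $\sigma t$ have the same valuations, and $c$ has rational coefficients. So at $\mathbf t=\mathbf t(y)$ we have
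\begin{equation}\label{eqn:stack}
\log(\mathbf P,\mathbf Q)=\bXi(\mathbf t,\log\mathbf t)-\bOm(\mathbf t,\log\mathbf t)\,c(\val t).
\end{equation}
By property (1), there is an integer $(n+d)\times k$ matrix $\mathbf a$ of relations among the $P_i(y)$ and $Q_j(y)$ whose first $n$ rows have rank $k$. The conjugates satisfy the same relations. Hence the product of \eqref{eqn:stack} with $\mathbf a$ is zero.

\emph{Step 2: a minimal cell.} Consider the cells $\phi$ for which the set of $y\in\Sigma$ with $\mathbf t(y)\in|\phi|$ is dense in $Y$. Such cells exist. Choose one of least dimension $w$. Let $\Sigma_\phi$ be the set of $z\in(\OK-\{0\})^w$ with $\phi(z)\in\mathbf t(\Sigma)$. By Lemma \ref{lem:cells} and minimality, $\Sigma_\phi$ lies in no proper closed analytic subset of $\B^w$.

Pull $\bXi$ and $\bOm$ back along $\phi$ using \eqref{eqn:celllog}, and write an indeterminate $l_j$ for $\log z_j$. This gives matrices $\bXi(z,l)$ and $\bOm(z,l)$ over $K\langle z\rangle$ which are affine linear in $l=(l_1,\ldots,l_w)$. Consider the system
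\begin{equation}\label{eqn:system}
\bigl(\bXi(z,l)-\bOm(z,l)\,c(v)\bigr)\mathbf a=0
\end{equation}
in the unknowns $(l,v,\mathbf a)$. Impose the open conditions that $c$ is regular at $v$ and that the first $n$ rows of $\mathbf a$ have rank $k$. This defines a scheme of finite type over $K\langle z\rangle$. Its image in $\Spec K\langle z\rangle$ is constructible, and contains $\Sigma_\phi$ by Step 1. So the image contains the generic point.

Fix a point of $(\OK-\{0\})^w$, and let $M$ be the field of germs of meromorphic functions there. It contains $K\langle z\rangle$ and the $\log z_j$. We have shown that \eqref{eqn:system}, with its open conditions, has a solution $(l,v,\mathbf a)$ in $\overline M$. Put $\delta_j=l_j-\log z_j$.

Let $Z$ be the Zariski closure in $\mathbf Y$ of the germ of $\phi$. By the identity theorem it contains $|\phi|$. So it contains the conjugates of a dense subset of $\Sigma$, and dominates each factor. Suppose, for a contradiction, that no two of the ${}^\sigma\!A$ have a common isogeny factor over $\overline{K(Z)}$.

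\emph{Step 3: the lower bound.} Under this assumption, a homomorphism from $\mathbf A^{n+d}$ to a simple abelian variety factors through a single $({}^\sigma\!A)^{n+d}$. Since $Z$ dominates ${}^\sigma Y$, it follows that $\mathbf P$ is independent modulo $\mathbf Q$ over $Z$. Let $M_0$ be as in Proposition \ref{prop:AS}, and let $\rho$ be the transcendence degree of $M_0(\log\mathbf P)$ over $M_0$. As $\dim Z\leq em$, that proposition gives
\begin{equation}\label{eqn:lower}
\rho\geq egn-em+w.
\end{equation}

\emph{Step 4: the upper bounds.} We now take coordinates on $\Lie\mathbf A$ in a basis over $K(Z)$. By part (2) of Proposition \ref{prop:formula}, the columns of
\[
\bXi(z,l)-\log(\mathbf P,\mathbf Q)\quad\text{and}\quad\bOm(z,l)
\]
are combinations of periods with coefficients $1,\delta_1,\ldots,\delta_w$. So they are defined over $M_1=M_0(\delta_1,\ldots,\delta_w)$. Write $\bXi(z,l)=(\bXi_P\mid\bXi_Q)$. Then $\bXi_Q$ is defined over $M_1$, and $M_1(\log\mathbf P)=M_1(\bXi_P)$.

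We use the following count. Suppose that $n$ vectors in a space of dimension $eg$ have rank at most $n-k$ modulo a subspace defined over a field $L$, of dimension at most $h$. Then $k$ of them are combinations of the other $n-k$ and a basis of the subspace. So their transcendence degree over $L$ is at most
\[
eg(n-k)+k(n-k+h).
\]

First take $L=M_1(v_1,\ldots,v_m)$. By \eqref{eqn:system}, the first $n$ columns of $\bXi-\bOm c(v)$ have rank at most $n-k$ modulo the last $d$ columns. The last $d$ columns are defined over $L$, and the first $n$ generate $L(\bXi_P)$. With $h=d$ we get
\[
\rho\leq w+m+egn-k(eg-r).
\]
Next take $L=M_1$. The columns of $\bXi_P$ have rank at most $n-k$ modulo the columns of $\bXi_Q$ and $\bOm$. With $h=d+\tau$ we get
\[
\rho\leq w+k\tau+egn-k(eg-r).
\]
Comparing these with \eqref{eqn:lower} gives $k(eg-r)\leq em+\min\{m,k\tau\}$. This contradicts \eqref{eqn:main}.
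\end{proof}

\section{Applications to families of curves}

\subsection{Proof of Theorems \ref{thm:low} and \ref{thm:high}}
Take $Y=X^n_S$, so that $m=n+s$. Let $A$ be the pullback of $J$, let $P_i=\Alb(x_i)$, and let $Q_1,\ldots,Q_d\in\Gamma$ be a basis of $\Gamma\otimes\Q$.

We claim that $P$ is independent modulo $Q$. A homomorphism $\psi$ as in Definition \ref{defn:indep} is defined over $\overline{K(S)}$. If $\psi(P,Q)$ is zero or constant, then it does not change when one $x_i$ moves along the generic curve. The differences of the points $\Alb(x_i)$ generate the Jacobian. So $\psi$ vanishes on $J^n\times0$, which proves the claim.

Put $k=n+d-r$. The hypotheses of either theorem give $1\leq k\leq n$. The three assertions now follow from Theorem \ref{thm:main}.
\begin{itemize}
\item The inequality of Theorem \ref{thm:low}(1) is $k(g-r)>2m$. Take $e=1$ and $\tau=g$.
\item The inequality of Theorem \ref{thm:low}(2) is $k(g-r)>m+k\tau$. Take $e=1$.
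\item The inequalities of Theorem \ref{thm:high} give $e(kg-m)>kr+m$. Take $\tau=g$.\qed
\end{itemize}

\begin{remark}\label{rem:gamma}
Suppose that the $Q_j$ are themselves independent (modulo the empty tuple). The same argument shows that all $n+d$ sections are independent. Applying Theorem \ref{thm:main} to them gives both theorems for all points where $\Gamma_b$ and the $\Alb(x_i)$ together have rank at most $r$, including when $r<d$. Some hypothesis is needed for this. If $\Gamma$ lies in an elliptic factor of $J$, then a relation in $\Gamma_b$ imposes one condition on $b$ rather than $g$.
\end{remark}

\subsection{Proof of Corollaries \ref{cor:Mg} and \ref{cor:count}}
We need two geometric facts. The first is the infinitesimal form of a bound of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}.

\begin{lemma}\label{lem:end}
Let $C$ be a complex curve of genus $g\geq2$, and let $\alpha\in\End(\Jac C)-\Z$. The first order deformations of $C$ along which $\alpha$ extends have codimension at least $g-1$ in $H^1(C,T_C)$.
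\end{lemma}

\begin{proof}
The Rosati adjoint $\alpha^\dagger$ extends whenever $\alpha$ does. So we may assume that $\alpha^\dagger=\pm\alpha$, and then $\alpha$ is diagonalisable on $V=H^0(C,\Omega^1)$. If $\alpha$ extends along a deformation, it commutes with cup product by the class of the deformation. That class therefore annihilates the quadratic differentials
\[
\alpha\omega\cdot\omega'-\omega\cdot\alpha^\dagger\omega',\qquad\omega,\omega'\in V.
\]
For nonzero subspaces $V_1,V_2\subset V$, comparing orders of vanishing at a point gives $\dim V_1V_2\geq\dim V_1+\dim V_2-1$.

If $\alpha^\dagger=\alpha$, the eigenvalues are real and not all equal. Let $V_1$ be an eigenspace and $V_2$ the sum of the others. The class annihilates $V_1V_2$, which has dimension at least $g-1$.

If $\alpha^\dagger=-\alpha$, the eigenvalues are imaginary and not all zero. Write $V=V_+\oplus V_0\oplus V_-$ according to the sign of the imaginary part. Changing the sign of $\alpha$, we may assume that $\dim V_+\geq\dim V_-$. The class annihilates $V_+(V_+\oplus V_0)$, which again has dimension at least $g-1$.
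\end{proof}

\begin{lemma}\label{lem:strata}
For nonzero $(a_i)\in\Z^n$, the locus $\sum a_i\Alb(x_i)=0$ in $\M_{g,n}$ has dimension at most $2g-2+n$.
\end{lemma}

\begin{proof}
Forgetting the points with $a_i=0$, we may assume that there are none. We may also assume that $j=\sum a_i\geq0$. The relation says that $\sum(2g-2)a_ix_i$ is the divisor of a meromorphic $j$-differential. For $j\geq1$, each component of such a locus has dimension $2g-3+n$ or $2g-2+n$ \cite[Theorem 1.1]{Schmitt}. For $j=0$, the divisor is that of a nonconstant function $f$ of fixed degree. The form $df/f$ has $2g-2+n$ zeros, so $f$ has at most this many branch points besides $0$ and $\infty$. They determine the pointed curve up to finitely many choices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Mg}]
Add a level structure and enlarge $K$, so that $\M_{g,n}$ becomes a variety with a universal curve. Let $Y$ be an irreducible component of the closure in question. The given $K$-points are dense in $Y$, so $Y$ is geometrically irreducible. Suppose that $\dim Y>2g-2+n$.

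The image of $Y$ in $\M_g$ has dimension greater than $2g-2$. By Lemma \ref{lem:end}, the geometric generic Jacobian has endomorphism ring $\Z$. By Torelli's theorem it is not defined over $\overline K$, and so neither is any variety isogenous to it. The sections $\Alb(x_i)$ are therefore independent unless they satisfy a nontrivial integer relation. Lemma \ref{lem:strata} excludes such a relation.

Now apply Theorem \ref{thm:main} with $e=1$, $d=0$ and $k=n-r$. Since $\dim Y\leq n+3g-3$, either hypothesis of the corollary gives \eqref{eqn:main}. This contradicts density in $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
For $n=r+7$, the first inequality of Corollary \ref{cor:Mg} reads $g>9r+8$. For $n=r+4$, the second reads $g>5r+4\tau+1$. In each case, a curve with $n$ distinct points of rank at most $r$ lies in the image of a closed set of dimension at most $2g-2+n$. In each case $n\leq g-2$, so this dimension is less than $3g-3$. For number fields, embed all $F$ of bounded degree in one $p$-adic field, and take $\Delta=\Jac(C)(F)$.
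\end{proof}

\subsection{Proof of Corollary \ref{cor:moduli}}
Let $e$ be the least integer greater than the stated bound. Suppose that the points of rank at most $r$ whose field of moduli has degree at least $e$ are dense. Add a level structure and enlarge $K$. There are then a dense set $\Sigma$ of such points and a set $I$ of $e$ embeddings such that, at each point of $\Sigma$, the curves ${}^\sigma C$ for $\sigma\in I$ are pairwise non-isomorphic.

Proposition \ref{prop:key}, with $\tau=g$, gives a subvariety $Z$. Over its geometric generic point, each ${}^\sigma C$ is a generic curve of genus $g$, and two of the Jacobians have a common factor. These Jacobians are simple, hence isogenous. By Bardelli and Pirola \cite{BaPi}, the Jacobian of a generic curve of genus $g\geq4$ is not isogenous to the Jacobian of any other curve. So two of the maps from $Z$ to the coarse moduli space agree. This is impossible, since $Z$ contains the conjugates of a point of $\Sigma$.\qed

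\section{Sharpness}

We prove Proposition \ref{prop:sharp}. It is enough to treat $r=1$, since one can then add $r-1$ arbitrary $K$-points to each curve. Write $Y_n$ for $\M_{g,n}$ with a symplectic level three structure.

\subsection{A transverse torsion point}
The variety $Y_3$ has dimension $3g$, and $J^3\to Y_3$ has the section $x=(\Alb x_1,\Alb x_2,\Alb x_3)$. We use Gao's criterion \cite[Theorem 1.1]{Gao} for a subvariety which generates an abelian scheme. It says that the Betti map is generically submersive if, for every quotient of the abelian scheme, the image of the subvariety in the corresponding universal abelian variety has dimension at least the relative dimension of the quotient.

For $J^3$ itself this image has dimension $3g$. A nonzero quotient of smaller dimension has relative dimension at most $2g$, and the image then has dimension at least $3g-3\geq2g$. So the Betti map of $x$ is a local diffeomorphism on some open set, where it takes rational values. This gives a point $y_0$ at which a nonzero multiple of $x$ meets the zero section transversally. The intersection is isolated, so $y_0$ is defined over a number field.

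Let $C$ be the curve at $y_0$. For all but finitely many $p$, we may choose a finite extension $K$ of $\Q_p$ over which $y_0$ is defined and $C$ has good reduction. Then $\log x$ vanishes at $y_0$, and its differential is an isomorphism
\begin{equation}\label{eqn:transverse}
T_{y_0}Y_3\simeq(\Lie\Jac C)^3.
\end{equation}

\subsection{Deforming the relations}
Add a fourth point $x_4$, with relative local coordinate $z$. By \eqref{eqn:transverse} and the implicit function theorem, the equations
\begin{equation}\label{eqn:deform}
\log\Alb(x_i)=a_i\log\Alb(x_4),\qquad i=1,2,3,
\end{equation}
define an analytic germ in $Y_4(K)$, with parameters $(a_1,a_2,a_3,z)$ near $a=0$. Choose its centre so that $\log\Alb(x_4)\neq0$. The germ is then immersed, and its curves have good reduction. The points with $a\in\Z^3$ have rank at most one, and no nonzero analytic function on the germ vanishes at all of them. So it is enough to show that the Zariski closure $Z$ of the germ is $Y_4$.

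Along $a=0$ the curve is constant. There, \eqref{eqn:transverse} sends $\partial/\partial a_i$ to $\log\Alb(x_4)$ in the $i$th factor. As $z$ varies these vectors span $T_{y_0}Y_3$, because no nonzero differential on $C$ vanishes on a disc. Hence they span $H^1(C,T_C)$. In particular the family over $Z$ is not isotrivial.

Because of the level structure, every endomorphism of the geometric generic Jacobian over $Z$ is defined over $K(Z)$ \cite{Silverberg}. Its pullback extends over the smooth germ \cite[I.2.7]{FC}. It therefore specialises to an endomorphism of $\Jac C$ which extends along every first order deformation of $C$. By Lemma \ref{lem:end} it is an integer.

An integer relation $\sum n_i\Alb(x_i)=0$ on $Z$ would give $n_1a_1+n_2a_2+n_3a_3+n_4=0$ identically, so it is trivial. Thus the four sections are independent over $Z$. By \eqref{eqn:deform}, their logarithms have transcendence degree at most $g+3$. Proposition \ref{prop:AS} gives
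\[
g+3\geq4g-\dim Z+4.
\]
Hence $\dim Z\geq3g+1=\dim Y_4$.\qed

\begin{thebibliography}{99}
\bibitem{Andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).
\bibitem{BaPi} F. Bardelli and G. P. Pirola, \emph{Curves of genus $g$ lying on a $g$-dimensional Jacobian variety}, Invent. Math. 95 (1989).
\bibitem{BCGT} F. Barroero, L. Capuano, T. Ge and F. Tropeano, \emph{Degeneracy loci and unlikely intersections in abelian schemes}, arXiv:2610.06518.
\bibitem{BD} F. Barroero and G. Dill, \emph{On the Zilber--Pink conjecture for complex abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{Berk} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem{BePi} D. Bertrand and A. Pillay, \emph{A Lindemann--Weierstrass theorem for semi-abelian varieties over function fields}, J. Amer. Math. Soc. 23 (2010).
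\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.
\bibitem{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).
\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997).
\bibitem{CGT} C. Ciliberto, G. van der Geer and M. Teixidor i Bigas, \emph{On the number of parameters of curves whose Jacobians possess nontrivial endomorphisms}, J. Algebraic Geom. 1 (1992).
\bibitem{Del70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{HodgeII} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{DGH} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. 194 (2021).
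\bibitem{Dogra} N. Dogra, \emph{$p$-adic integrals and linearly dependent points on families of curves I}, arXiv:2206.04304.
\bibitem{Dogra2} N. Dogra, \emph{The Zilber--Pink conjecture for products of curves with highly degenerate reduction}, arXiv:2403.05481.
\bibitem{DS} N. Dogra and A. Saha, \emph{Arithmetic jet spaces and the unramified Zilber--Pink conjecture for subvarieties of abelian varieties}, arXiv:2610.17325.
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem{Gao} Z. Gao, \emph{Generic rank of Betti map and unlikely intersections}, Compositio Math. 156 (2020).
\bibitem{GH} Z. Gao and P. Habegger, \emph{The relative Manin--Mumford conjecture}, arXiv:2303.05045.
\bibitem{KRZB} E. Katz, J. Rabinoff and D. Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. 165 (2016).
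\bibitem{Kuhne} L. K\"uhne, \emph{Equidistribution in families of abelian varieties and uniformity}, arXiv:2101.10272.
\bibitem{MM} B. Mazur and W. Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.
\bibitem{OAI} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint, 24 September 2026, \url{https://github.com/openai/math}.
\bibitem{Schmitt} J. Schmitt, \emph{Dimension theory of the moduli space of twisted $k$-differentials}, Doc. Math. 23 (2018).
\bibitem{Siksek} S. Siksek, \emph{Explicit Chabauty over number fields}, Algebra Number Theory 7 (2013).
\bibitem{Silverberg} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992).
\bibitem{SZ} J. Steenbrink and S. Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985).
\bibitem{Stoll} M. Stoll, \emph{Uniform bounds for the number of rational points on hyperelliptic curves of small Mordell--Weil rank}, J. Eur. Math. Soc. 21 (2019).
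\bibitem{Temkin} M. Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. 219 (2008).
\bibitem{Yuan} X. Yuan, \emph{Quantitativity in the Mordell conjecture}, arXiv:2606.27129.
\end{thebibliography}

\end{document}
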